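\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{times}
\usepackage{indentfirst}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\I{{\mathbb I}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\oF{\overline F}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On the odometer and the toppled cluster\\
of a sandpile with heavy-tailed initial masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Abelian and the divisible sandpile on $\Z^d$ with independent,
identically distributed initial masses, of which only the mean is required to be finite.
We show that the toppled sites do not percolate whenever the mean is below a constant
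depending on $d$ alone. We give necessary and sufficient conditions for the odometer
and the toppled cluster to have finite moments. For intermediate regularly varying
masses we find the tails of both, exactly for the divisible sandpile and up to constant
factors for the Abelian one. For $d\ge3$ the tail of the odometer changes its form
at the tail index $d/(d-2)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\sigma(x)$, $x\in\Z^d$, $d\ge1$, be independent non-negative random variables
with common distribution $F$ and mean $\mu\in(0,\infty)$. We regard $\sigma(x)$ as the
amount of sand at $x$, and write $\sigma_0=\sigma(0)$, $\oF(t)=\P\{\sigma_0>t\}$ and
$\sigma(A)=\sum_{x\in A}\sigma(x)$.

In the {\it Abelian sandpile} the masses are integers, and a site with at least $2d$ grains
topples by passing one grain to each neighbour. In the {\it divisible sandpile} with capacity $c$,
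a site with mass above $c$ topples by sharing the excess equally among its neighbours;
the usual choice is $c=1$. The {\it odometer} at $x$ is the total amount that $x$ passes to any one
neighbour. It is characterised by the least action principle \cite{FLP,LMPU}.
Put $\Delta v(x)=\sum_{y\sim x}(v(y)-v(x))$, and let $u[f]$ be the least function $v\ge0$
such that $f+\Delta v\le0$, with $u[f]=\infty$ if there is none. The divisible odometer is
$u_c=u[\sigma-c]$. The Abelian odometer $u_A$ is the least integer-valued $v\ge0$ such that
$\sigma+\Delta v\le 2d-1$. Thus $u_A\ge u_{2d-1}$, the map $f\mapsto u[f]$ is monotone, and
\begin{equation}\label{sublin}
u[f+f']\le u[f]+u[f'],\qquad u[\lambda f]=\lambda u[f]\quad\mbox{for }\lambda>0.
\end{equation}

It is known that $u_c$ is a.s.\ finite if $\mu<c$ \cite{LMPU}, and that $u_A$ is a.s.\ finite if
$\mu<d$, see \cite[Theorem 3.1]{FMR}. The effort spent near the origin is measured by
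the odometer at $0$ and by the {\it toppled cluster} $\cC$, the component of $0$ in the set
where the odometer is positive. These two objects are spatial counterparts of the waiting time
and the busy period of a single-server queue. For the queue, the moments of the waiting time
were characterised by Kiefer and Wolfowitz \cite{KW}, its tail in the heavy-tailed case was found by
Veraverbeke \cite{V}, and the tail of the busy period is given in \cite{Z,FK}.

Our goal is to answer the same questions for sandpiles. Let
$$
U^a_m:=u[m\delta_0-a]
$$
be the odometer of one pile of mass $m$ when every site can absorb mass $a$.
Suppose that a large value is caused by a single large pile, and that the other masses
act only through their mean. Then, for the divisible sandpile with $c=1$ and $a=1-\mu$,
we should have
\begin{align}
\P\{u_1(0)>t\}&\sim T_a(t):=\sum_{y\in\Z^d}\P\{U^a_{\sigma_0}(y)>t\}
&&\mbox{as }t\to\infty,\label{exp.u}\\
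\P\{|\cC|>n\}&\sim a^{-1}\E\{\sigma_0;\ \sigma_0>an\}&&\mbox{as }n\to\infty.\label{exp.C}
\end{align}
Here $\sim$ means that the ratio of the two sides tends to $1$; we write $\asymp$ if the ratio is
eventually bounded away from $0$ and $\infty$.

Percolation of the toppled sites was introduced by Fey, Meester and Redig \cite{FMR}.
Under exponential moment conditions, they proved that $|\cC|$ has an exponential tail at small density.
Their proof is a union bound over connected sets of large mass. This method cannot reach
the first moment for $d\ge2$, because there are connected sets of arbitrarily high
density through the origin as soon as $\E\sigma_0^d=\infty$, see \cite{CGGK}.
For recent work on the percolative and the critical regimes, see \cite{PS,BP}.

Bou-Rabee, Peres and Sava-Huss \cite{BPS} represented $u_1$ as the value of an optimal stopping
problem for a random walk in random scenery. On any infinite graph of bounded degree, they proved that
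$\E u_1^q(0)<\infty$ for $1\le q<(p-1)/2$, provided $\mu<1$ and $\E\sigma_0^p<\infty$ with $p>3$.
They refined this under heat kernel bounds, and identified $1+2/d$ as the critical moment exponent
for $\E u_1(0)<\infty$ on $\Z^d$.

A similar gap exists for the stable allocation of Lebesgue measure to a Poisson process \cite{HHP}.
Absence of percolation was proved in \cite{FPV,G} for small constant appetites.
D\'\i az Pach\'on \cite{DP} extended this to random appetites with a moment of order $2+\delta$,
and remarked that he was unable to lower this order.

To our knowledge, the following have remained open: the existence of a non-percolating phase
under a first moment alone, a criterion for all moments of the odometer and of the cluster,
and the tail asymptotics of either. We settle the first two for both sandpiles, and prove
\eqref{exp.u} and \eqref{exp.C}. The results on the odometer hold for all $\mu<c$ and $\mu<d$
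respectively, and those on the cluster for small $\mu$.
The tail asymptotics are obtained in the following class of Cline \cite{C}.

\begin{definition}\label{def:irv}
A distribution $F$ with unbounded support is {\it intermediate regularly varying} if
$\limsup_{t\to\infty}\oF(\lambda t)/\oF(t)\to1$ as $\lambda\uparrow1$.
\end{definition}

For such an $F$ there are $\beta>2$ and $C$ such that
\begin{equation}\label{dom}
\oF(st)\le Cs^{-\beta}\oF(t)\quad\mbox{for all }t>0,\ 0<s\le1.
\end{equation}
To treat a general $F$ we pass to an intermediate regularly varying majorant, a device used for
random walks by Foss and Korshunov \cite{FK}. An explicit majorant suffices here. Let $Z(x)$ be
independent of each other and of $\sigma$, with $\P\{Z(x)>t\}=t^{-\beta}$ for $t\ge1$, where $\beta>1$. Then
\begin{equation}\label{maj}
\sigma^*(x):=\sigma(x)Z(x)\ge\sigma(x),\qquad \E\sigma^*(x)=\mu\beta/(\beta-1).
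\end{equation}
The distribution of $\sigma^*(x)$ is intermediate regularly varying, because
$t^\beta\P\{\sigma^*(x)>t\}=\E\min(t,\sigma_0)^\beta$ is non-decreasing.

Below, $B(x,r)$ is the set of lattice points within Euclidean distance $r$ of $x$, $B(r)=B(0,r)$,
$\Lambda_r=[-r,r]^d\cap\Z^d$, and $\omega_d$ is the volume of the unit ball.
The constants $c_0$ and $C_0$ depend on $d$ only. Constants denoted by $C$ may also depend on $F$
and on parameters that have been fixed.

Section \ref{sec:odo} deals with the odometer, and Section \ref{sec:cluster} with the toppled cluster
and the stable allocation. Their proofs rest on two deterministic lemmas, proved in Section \ref{sec:det},
and two probabilistic ones, proved in Section \ref{sec:prob}.

\section{The tail and the moments of the odometer}
\label{sec:odo}

We first describe a single pile. Put $R=(m/a\omega_d)^{1/d}$. By Levine and Peres
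\cite[Theorem 1.3]{LP} (the case $d=1$ is elementary), there is $c_0\ge1$ such that
\begin{equation}\label{shape}
\begin{array}{l}
m\delta_0+\Delta U^a_m=a\quad\mbox{on }B(R-c_0),\\
m\delta_0+\Delta U^a_m=U^a_m=0\quad\mbox{outside }B(R+c_0).
\end{array}
\end{equation}
Let $\Gamma(s)=s^{2-d}/(d(d-2)\omega_d)$ for $d\ne2$, and $\Gamma(s)=-(2\pi)^{-1}\log s$ for $d=2$.
There is a function $g$ with $\Delta g=-\delta_0$ and $g(y)=\Gamma(|y|)+O(|y|^{-d})$,
see \cite[Chapter 4]{LL}; for $d\ge3$ it is the Green function.

The function $U^a_m(y)-mg(y)-a|y|^2/2d$ is harmonic on the set of sites with final mass $a$,
and $U^a_m$ vanishes off this set. The derivative of $m\Gamma(s)+as^2/2d$ is zero at $s=R$.
So \eqref{shape} and the maximum principle give, as $m\to\infty$, uniformly in $|y|\le R+c_0$,
\begin{equation}\label{U.formula}
U^a_m(y)=m(g(y)-\Gamma(R))-a(R^2-|y|^2)/2d+O(1).
\end{equation}
Let $\varphi(s)=d^{-1}\int_s^1(\tau^{1-d}-\tau)\,d\tau$ for $s\le1$, and $\varphi(s)=0$ for $s>1$.
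It follows from \eqref{U.formula} that, for fixed $\eta>0$ and large $m$,
\begin{align}
U^a_m(y)&=aR^2\varphi(|y|/R)+O(1)&&\mbox{for }|y|\ge\eta R,\label{U.far}\\
U^a_m(y)&\asymp R^2\varphi((1+|y|)/R)&&\mbox{for }|y|\le R/2.\label{U.near}
\end{align}
In particular, $U^a_m\ge R^2/C$ on $B((1-\eta)R)$.

Let $b(y)=b^a_t(y):=\sup\{m:U^a_m(y)\le t\}$. By \eqref{sublin}, $U^a_m(y)$ is non-decreasing and
convex in $m$, vanishes at $m=0$, and is homogeneous of degree one in $(m,a)$. Hence
$$
T_a(t)=\sum_y\oF(b^a_t(y)),
$$
and both $b^a_{\lambda t}$ and $b^{\lambda a}_t$ lie between $b^a_t$ and $\lambda b^a_t$ for $\lambda\ge1$.
Also, $\min_yb^a_t(y)\to\infty$ as $t\to\infty$. Since $T_a(t)$ is the mean size of the set
$\{U^a_{\sigma_0}>t\}$, \eqref{shape} and $\mu<\infty$ imply that $T_a(t)\to0$.
If $F$ is intermediate regularly varying, we conclude that $T_a\asymp T_{a'}$ for all $a,a'>0$, and that
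\begin{equation}\label{cont}
\lim_{\varepsilon\to0}\limsup_{t\to\infty}
\Bigl|\frac{T_{a+\varepsilon}((1+\varepsilon)t)}{T_a(t)}-1\Bigr|=0,
\end{equation}
where $\varepsilon$ may have either sign.

\begin{theorem}\label{thm:odo}
Let $F$ be intermediate regularly varying. If $\mu<c$, then
\begin{equation}\label{odo.div}
\P\{u_c(0)>t\}\sim T_{c-\mu}(t)\quad\mbox{as }t\to\infty.
\end{equation}
If the masses are integers and $\mu<d$, then
\begin{equation}\label{odo.ab}
(1+o(1))T_{2d-1-\mu}(t)\le\P\{u_A(0)>t\}\le(1+o(1))T_{d-\mu}(t).
\end{equation}
\end{theorem}

The function $T_a$ can be made explicit in the following cases.
\begin{itemize}
\item[(i)] Let $d=1$. Then \eqref{U.formula} reads $U^a_m(y)=a(R-|y|)^2/2+O(1)$. Counting the sites
where this exceeds $t$, we get
$$
T_a(t)\sim\frac1a\int_{\sqrt{8at}}^\infty\oF(s)\,ds.
$$

\item[(ii)] Let $\oF$ be regularly varying with index $-\alpha$, where $\alpha>1$ and $\alpha(d-2)<d$.
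Then $T_a(t)\sim Kt^{d/2}\oF(t^{d/2})$, where
$$
K=\frac{\alpha\,(\omega_da^{1-d/2})^{1-\alpha}}{(\alpha-1)a}
\int_0^1\varphi(s)^{d(\alpha-1)/2}\,d\,s^{d-1}\,ds.
$$
Indeed, by \eqref{U.far}, $t^{-d/2}b(\lfloor z\sqrt t\rfloor)$ converges for $z\ne0$ to the mass $m(z)$
that solves $aR^2\varphi(|z|/R)=1$. Put $k=d-2$ if $d\ge3$, and let $k>0$ be small otherwise.
By \eqref{shape}, \eqref{U.far} and \eqref{U.near}, for large $t$,
\begin{equation}\label{b.lower}
b(y)\ge t^{d/2}\max(s^d,s^{dk/(2+k)})/C,\qquad s=(1+|y|)/\sqrt t.
\end{equation}
Potter's bounds \cite[Theorem 1.5.6]{BGT} now justify dominated convergence, and
$K=\int m(z)^{-\alpha}dz=\int_0^\infty\alpha m^{-\alpha-1}\mbox{vol}\{z:m(z)<m\}\,dm$.

\item[(iii)] Let $\oF$ be regularly varying with index $-\alpha$, where $\alpha(d-2)>d$. Then
$$
T_a(t)\sim\oF(t)\sum_yg(y)^\alpha.
$$
Indeed, $mg-Cm^{2/d}\le U^a_m\le mg$ for $d\ge3$ and large $m$. So $b(y)\ge t/g(y)$ and $b(y)/t\to1/g(y)$,
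and Potter's bounds apply again.

\item[(iv)] Let $d\ge3$ and $\oF(t)\sim t^{-\alpha}$ with $\alpha=d/(d-2)$. Then
$$
T_a(t)\sim\tfrac12\,d\omega_d\,\Gamma(1)^\alpha\,t^{-\alpha}\log t.
$$
Indeed, the bounds in (iii) show that $b(y)g(y)/t$ is close to $1$, uniformly in $|y|\le\eta\sqrt t$,
if $\eta$ is small. By \eqref{b.lower}, the remaining sites contribute $O(t^{-\alpha})$.
\end{itemize}
In case (ii) the responsible pile lies at a distance of order $\sqrt t$, and in case (iii) at a bounded distance.
The two sides of \eqref{odo.ab} are always of the same order. They are equivalent in cases (i), (iii)
and (iv), so there the Abelian asymptotics are exact too. We do not determine the Abelian constant
in case (ii) for $d\ge2$.

The next result needs no regularity of $F$.

\begin{theorem}\label{thm:mom}
Let $p>0$. Let $u=u_c$ and $\mu<c$, or let $u=u_A$ and $\mu<d$. Then $\E u^p(0)<\infty$ if and only if
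$\E\psi_p(\sigma_0)<\infty$, where
$$
\psi_p(m)=\begin{cases}
m^{1+2p/d}&\mbox{if }p(d-2)<d,\\
m^p\log(1+m)&\mbox{if }p(d-2)=d,\\
m^p&\mbox{if }p(d-2)>d.
\end{cases}
$$
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:odo} and \ref{thm:mom}]
We prove the upper bound in \eqref{odo.div}, deduce Theorem \ref{thm:mom} from it,
and then use that theorem for the lower bound.

Let $F$ be intermediate regularly varying. Put $a=c-\mu$, $b=b^a_t$, $T=T_a(t)$, and fix
$0<\varepsilon<\min(a,1)$. We use the kernels $w_\ell$ and the partition $\cQ(\theta,r)$ of
Section \ref{sec:det}, with $r=\sqrt t$ and $w=w_{\theta r}$. By \eqref{kernel} we can fix $\theta$
so small that, for large $t$,
$$
(1+C_0\theta)(\mu+\theta)\le\mu+\varepsilon,\qquad \mu\sum_yw(y)\le\varepsilon t/2.
$$

We need two upper bounds on $b$. By \eqref{U.near}, $b(y)\le C\max(|y|,r)^d$. So \eqref{side} gives
\begin{equation}\label{b.Q}
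b(y)\le C|Q|\quad\mbox{for }y\in Q\in\cQ(\theta,r).
\end{equation}
Next, the function $U^a_m(y)-mw(y)-a|y|^2/2d$ is superharmonic, and $w$ vanishes outside
$B(\theta r+c_0)$. The minimum principle on this ball yields $U^a_m\ge mw-Ct$. Hence
\begin{equation}\label{b.w}
b(y)w(y)\le Ct.
\end{equation}

For $\delta>0$, call a site $y$ {\it large} if $\sigma(y)>\delta b(y)$. Let $\sigma'$ be obtained from $\sigma$
by emptying all large sites. By \eqref{b.Q} and \eqref{b.w}, Lemma \ref{lem:small} applies
to the weights $1/|Q|$ on each cube $Q$, and to the weights $w(y)/t$, with one and the same $\delta$.
The cubes are disjoint, so the bounds for them add up to at most $CT^2$. Thus, outside an event
of probability $CT^2$,
$$
\sigma'(Q)\le(\mu+\theta)|Q|\ \mbox{ for all }Q\in\cQ(\theta,r),\qquad
\sum_y\sigma'(y)w(y)\le\varepsilon t.
$$
Then Lemma \ref{lem:spread}(b) gives $u[\sigma'-\mu-\varepsilon](0)\le\varepsilon t$.

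By \eqref{dom}, the probability of two or more large sites is at most $CT^2$. If there is no large site,
then $u_c(0)\le\varepsilon t$. If $y$ is the only one, then \eqref{sublin} gives
$u_c(0)\le\varepsilon t+U^{a-\varepsilon}_{\sigma(y)}(y)$. Therefore,
$$
\P\{u_c(0)>t\}\le T_{a-\varepsilon}((1-\varepsilon)t)+CT^2.
$$
Since $T\to0$, the upper bound in \eqref{odo.div} follows from \eqref{cont}.

We turn to Theorem \ref{thm:mom}, so $F$ is now arbitrary. By \eqref{shape}, \eqref{U.far} and \eqref{U.near},
$\sum_yU^a_m(y)^p\asymp\psi_p(m)$ as $m\to\infty$. Hence, for every $a>0$,
\begin{equation}\label{int.T}
\int_0^\infty pt^{p-1}T_a(t)\,dt=\E\sum_yU^a_{\sigma_0}(y)^p<\infty
\quad\mbox{if and only if}\quad\E\psi_p(\sigma_0)<\infty.
\end{equation}
Suppose that $\E\psi_p(\sigma_0)<\infty$. For large $\beta$, the majorant \eqref{maj} has mean less than $c$,
and $\E\psi_p(\sigma^*(0))<\infty$. The upper bound just proved and \eqref{int.T}, both applied to $\sigma^*$,
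show that $\E u_c^p(0)<\infty$. Lemma \ref{lem:comp}, with $\mu<c<d$, transfers this to $u_A$.

Conversely, $u_c(0)\ge\sup_yU^c_{\sigma(y)}(y)$ by monotonicity, and the variables under the supremum are independent.
So $\P\{u_c(0)>t\}\ge1-e^{-T_c(t)}$. Now \eqref{int.T} and $u_A\ge u_{2d-1}$ complete the proof of
Theorem \ref{thm:mom}.

For the lower bound in \eqref{odo.div}, let $\sigma^y$ be $\sigma$ with the site $y$ emptied, and put
$W_y=u[\mu-\varepsilon-\sigma^y]$. This function is independent of $\sigma(y)$, and \eqref{sublin} gives
\begin{equation}\label{lower.u}
u_c\ge U^{a+\varepsilon}_{\sigma(y)}(\,\cdot-y)-W_y.
\end{equation}
Choose $L>\mu$ with $\E\min(\sigma_0,L)>\mu-\varepsilon/2$. Again by \eqref{sublin},
\begin{equation}\label{W}
W_y\le W+\max U^{\varepsilon/2}_L,\qquad W:=u[\mu-\varepsilon/2-\min(\sigma,L)].
\end{equation}
Here $W$ is the divisible odometer of the bounded masses $L-\min(\sigma,L)$, with the capacity
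$L-\mu+\varepsilon/2$, which exceeds their mean. By Theorem \ref{thm:mom}, $W(0)$ has all moments.
In particular, $\P\{W_y(0)\le\varepsilon t\}\to1$ uniformly in $y$.

By \eqref{lower.u}, each of the events
$\{U^{a+\varepsilon}_{\sigma(y)}(y)>(1+\varepsilon)t,\ W_y(0)\le\varepsilon t\}$ implies $u_c(0)>t$.
With $T'=T_{a+\varepsilon}((1+\varepsilon)t)$, the Bonferroni inequality yields
$$
\P\{u_c(0)>t\}\ge(1+o(1))T'-(T')^2.
$$
Together with \eqref{cont}, this proves \eqref{odo.div}.
Finally, $u_{2d-1}\le u_A\le u_{d-\varepsilon}+C$ by Lemma \ref{lem:comp}, so \eqref{odo.ab}
follows from \eqref{odo.div} and \eqref{cont}.
\end{proof}

\section{The toppled cluster}
\label{sec:cluster}

In this section the divisible sandpile has capacity $1$. The first assertion of the next theorem
involves $F$ only through its mean. No weaker moment assumption is possible, since
a sandpile with infinite mean does not stabilise.

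\begin{theorem}\label{thm:cluster}
There is $\mu_d\in(0,1)$, depending only on $d$, such that the following holds for both sandpiles
whenever $\mu\le\mu_d$.
\begin{itemize}
\item[\rm(a)] All components of the set of toppled sites are a.s.\ finite.
\item[\rm(b)] For every $p>0$, $\E|\cC|^p<\infty$ if and only if $\E\sigma_0^{1+p}<\infty$.
\item[\rm(c)] If $F$ is intermediate regularly varying, then
$\P\{|\cC|>n\}\asymp\E\{\sigma_0;\sigma_0>n\}$. For the divisible sandpile, moreover,
$$
\P\{|\cC|>n\}\sim\frac{1}{1-\mu}\,\E\{\sigma_0;\ \sigma_0>(1-\mu)n\}\quad\mbox{as }n\to\infty.
$$
\end{itemize}
\end{theorem}

The idea is that a site can topple only if some box centred at it is dense. So we deal with boxes
rather than with arbitrary connected sets. For $0\le\rho\le\infty$ and $\kappa>0$, put
\begin{equation}\label{def.O}
M_\rho\sigma(x)=\sup_{k\in\Z,\ 0\le k\le\rho}\frac{\sigma(x+\Lambda_k)}{|\Lambda_k|},\qquad
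\cO_\rho=\{x:M_\rho\sigma(x)>\kappa\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cluster}]
Take $\kappa=3^{-d}/2C_0$, and let $e$ be a unit lattice vector. If $x\notin\cO_\infty$, then
$M_\infty\sigma\le1/2C_0$ at both $x$ and $x+e$. By Lemma \ref{lem:spread}(a), $u_{1/2}$ vanishes at these
two sites. Hence $u_1(x)=0$, and $u_A(x)=0$ by Lemma \ref{lem:comp}. So in both models all toppled
sites belong to $\cO_\infty$.

Let $\mu_d<1$ be at most the constant $\mu_0$ of Lemma \ref{lem:perc}. That lemma gives (a),
the sufficiency in (b), and the upper bound in the first part of (c).

Both odometers are at least $U^{2d-1}_{\sigma(y)}(\cdot-y)$ for each $y$. So, by \eqref{U.near},
$|\cC|>n$ as soon as $\sigma(y)>C\max(n,|y|^d)$ for some $y$. These events are independent, whence
$$
\P\{|\cC|>n\}\ge\E\{\sigma_0;\sigma_0>Cn\}/C\quad\mbox{for large }n.
$$
This gives the necessity in (b) and, with \eqref{dom}, the lower bound in the first part of (c).

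It remains to prove the exact asymptotics. Put $a=1-\mu$, define $r$ by $\omega_dr^d=n$, and let
$$
r_y=\max(|y|,r),\qquad b(y)=a\omega_dr_y^d,\qquad T=\sum_y\oF(b(y)).
$$
Counting lattice points in balls gives $T\sim a^{-1}\E\{\sigma_0;\sigma_0>an\}$. In particular,
$T\to0$ and $n\oF(n)\le CT$. By intermediate regular variation, it suffices to show that,
for each $\varepsilon\in(0,1)$,
\begin{equation}\label{two.sided}
(1+o(1))\sum_y\oF((1+\varepsilon)b(y))\le\P\{|\cC|>n\}\le\sum_y\oF((1-\varepsilon)b(y))+CT^2.
\end{equation}

For the lower bound, use \eqref{lower.u} with a small $\varepsilon'$ in place of $\varepsilon$.
By \eqref{U.far} and \eqref{U.near}, we can choose $\varepsilon'$ and $\eta\in(0,1)$ such that
$U^{a+\varepsilon'}_m\ge r_y^2/C$ on $B((1+\eta)r_y)$ for all $m>(1+\varepsilon)b(y)$ and large $n$.
The field $W$ in \eqref{W} is stationary and has all moments. Hence $W_y\le r_y$ throughout $B(y,2r_y)$
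with probability tending to $1$, uniformly in $y$.

If this happens and $\sigma(y)>(1+\varepsilon)b(y)$, then all of $B(y,(1+\eta)r_y)$ topples.
This ball is connected, contains the origin and has more than $n$ points.
Since $W_y$ is independent of $\sigma(y)$, the Bonferroni inequality gives the first bound in \eqref{two.sided}.

For the upper bound, take $\eta=\varepsilon/8d$, and put
$$
a'=1-(1+C_0\theta)(\mu+\theta),\qquad s=100\theta r.
$$
Fix $\theta$ so small that $20\sqrt d\,s\le\eta r/4$ and that, for large $n$,
\begin{equation}\label{radius}
(m/a'\omega_d)^{1/d}+c_0\le(1-2\eta)r_y\quad\mbox{for all }y\mbox{ and }m\le(1-\varepsilon)b(y).
\end{equation}
As before, call $y$ large if $\sigma(y)>\delta b(y)$, and let $\sigma'$ be $\sigma$ with the large sites emptied.
The bound \eqref{b.Q} holds for the present $b$ too. By \eqref{dom} and Lemmas \ref{lem:small}
and \ref{lem:perc}(b), for a suitable $\delta$ the following hold outside an event of probability $CT^2$:
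\begin{itemize}
\item there is at most one large site;
\item $\sigma'(Q)\le(\mu+\theta)|Q|$ for all $Q\in\cQ(\theta,r)$;
\item every connected subset of $\cO_s\cap B(5r)$ has Euclidean diameter less than $\eta r/4$.
\end{itemize}
Suppose in addition that $\sigma(y)\le(1-\varepsilon)b(y)$ for all $y$. We show that then $|\cC|\le n$.

Write $\sigma=\sigma'+m\delta_y$, with $m=0$ and $y=0$ if there is no large site, and let
$D=B(y,(1-2\eta)r_y)$. Take a site $x\in B(5r)\setminus\cO_s$ at distance more than $s$ from $D$.
Since $\sigma'\le\sigma$ and $C_0\kappa\le1$, Lemma \ref{lem:spread}(c) provides $v\ge0$ with $v(x)=0$ such that
$$
\sigma'+\Delta v\le1\ \mbox{ everywhere},\qquad \sigma'+\Delta v\le1-a'\ \mbox{ on }D.
$$
By \eqref{shape} and \eqref{radius}, the function $U=U^{a'}_m(\cdot-y)$ vanishes outside $D$ and
$m\delta_y+\Delta U\le a'\I_D$. Thus $\sigma+\Delta(v+U)\le1$, and so $u_1(x)=0$.

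Consequently, no toppled path in $B(5r)$ of diameter at least $\eta r/4$ stays at distance
more than $s$ from $D$. If $|y|\ge r$, then $D$ is at distance at least $2\eta r$ from the origin,
and so $\cC\subset B(\eta r/2)$. If $|y|<r$, then no toppled path joins $B(y,(1-3\eta/2)r)$ to the
complement of $B(y,(1-\eta)r)$. In this case either $\cC\subset B(y,(1-\eta)r)$, or $\cC$ avoids the
smaller ball, and then again $\cC\subset B(\eta r/2)$. In all cases $|\cC|\le n$ for large $n$,
which proves \eqref{two.sided}.
\end{proof}

The same method removes the moment assumption of \cite{DP}. Let centres form a Poisson process
of intensity $\lambda$ in $\R^d$, and give them independent appetites distributed as $A\ge0$.
An allocation assigns almost every point to a centre or leaves it unclaimed, and no centre receives
a volume above its appetite. It is {\it stable} if there is no pair of a point $x$ and a centre $\xi$
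such that both of the following hold: $x$ is unclaimed or is assigned to a centre farther than $\xi$;
and $\xi$ is unsated or holds a point farther than $x$. For existence and uniqueness, see \cite{HHP,DP}.

\begin{corollary}\label{cor:alloc}
There is $\lambda_d>0$ such that, if $0<\lambda\E A\le\lambda_d$, then all components of the closure of
the claimed set are a.s.\ bounded. For $p>0$, the diameter of the component of the origin has a finite
moment of order $dp$ if and only if $\E A^{1+p}<\infty$.
\end{corollary}

\begin{proof}
Rescale space so that $\E A=1$, and let $\sigma(z)$ be the sum of $1+A_\xi$ over the centres
$\xi\in z+[0,1)^d$. These variables are independent with mean $2\lambda$, and they have
the same finite moments as $A$.

Let $x$ be assigned to $\xi$, and put $\rho=|x-\xi|$. By stability, almost every point within distance
$\rho$ of $\xi$ is assigned to a centre within distance $2\rho$ of $\xi$. So the sum of $1+A_{\xi'}$
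over the centres $\xi'$ within distance $3\rho$ of $x$ is at least $1+\omega_d\rho^d$.
Hence, for some $\kappa=\kappa(d)$, all lattice points within sup-distance $3$ of $x$ belong to $\cO_\infty$.
Lemma \ref{lem:perc}(a) now gives the boundedness and the sufficiency.

Stability also implies that the ball of volume $A_\xi$ around $\xi$ is almost entirely claimed.
The number of such balls that contain the origin and have volume above $t$ is Poisson with mean
$\lambda\E\{A;A>t\}$. This gives the necessity.
\end{proof}

\section{Deterministic bounds for odometers}
\label{sec:det}

For $\ell>0$, put $m=\omega_d\ell^d$, $w_\ell=U^1_m/m$ and $p_\ell=\delta_0+\Delta w_\ell$.
Then $w_\ell\ge0$, and $p_\ell$ is a symmetric probability mass function. By \eqref{shape}, both vanish
outside $B(\ell+c_0)$, and $p_\ell\le1/m$ with equality on $B(\ell-c_0)$. Summation by parts gives
\begin{equation}\label{kernel}
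\sum_yw_\ell(y)=\frac1{2d}\sum_y|y|^2p_\ell(y)\le\frac{(\ell+c_0)^2}{2d}.
\end{equation}

The first lemma reduces the Abelian sandpile to the divisible one. Its proof develops the argument
with an averaged odometer that Levine and Peres \cite{LP} used for a single pile.

\begin{lemma}\label{lem:comp}
For every $c\in(0,d)$ there is $C=C(c,d)$ such that, for every configuration of non-negative integers,
$u_A\le u_c+C$. Also, $u_A(x)\le u_{1/2}(x)+u_{1/2}(x+e)$ for every site $x$ and unit lattice vector $e$.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ has finite support. Indeed, the Abelian odometers of $\sigma\I_{\Lambda_n}$
increase with $n$, and their limit, if finite, dominates $u_A$ by the least action principle.
Now all odometers have finite support.

Let $\xi=\sigma+\Delta u_A$ and $\zeta=\sigma+\Delta u_c$ be the final configurations,
so that $0\le\xi\le2d-1$ and $0\le\zeta\le c$. If both ends of an edge topple, then the end whose last
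toppling comes first keeps a grain received along that edge. Hence
\begin{equation}\label{burn}
\xi(A)\ge\#\{\mbox{edges inside }A\}\quad\mbox{if every site of }A\mbox{ topples};
\end{equation}
this is a standard fact, see \cite{FMR}.

Fix $\ell$ so large that $B(\ell-c_0)$ contains more than $c\,\omega_d\ell^d$ edges, which is possible
since $c<d$. Let $f=u_A-u_c$ and $\bar f=f*p_\ell=f+w_\ell*\Delta f$. Since $|\Delta f|=|\xi-\zeta|\le2d$,
we have $|\bar f-f|\le C_1$ for a constant $C_1$.

The inequality $\Delta u_A\le2d-1$ gives $u_A(x)\le2d(u_A(y)+1)$ whenever $x\sim y$.
So there is $C_2$ such that $u_A(x)>C_2$ forces all of $B(x,\ell)$ to topple.
If $\bar f(x)>C_1+C_2$, then $u_A(x)\ge f(x)>C_2$, and \eqref{burn} yields
$$
\Delta\bar f(x)=(\xi*p_\ell)(x)-(\zeta*p_\ell)(x)>0.
$$
Such an $x$ cannot be a point of maximum of $\bar f$. Hence $\bar f\le C_1+C_2$, and $f\le2C_1+C_2$.

For the second bound, take $c=1/2$ and $h(x)=f(x)+f(x+e)$. If $h(x)>0$, then at least one of the sites
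$x$ and $x+e$ topples in the Abelian sandpile. Then $\xi(x)+\xi(x+e)\ge1$: this is \eqref{burn}
if both topple, and otherwise the site that does not topple keeps the grains it receives.
So $\Delta h\ge0$ on the finite set $\{h>0\}$, and the maximum principle gives $h\le0$.
\end{proof}

The second lemma bounds the divisible odometer by spreading each mass over a ball
whose radius grows with its distance from the point of observation.
Let $\theta>0$ be small enough in terms of $d$, let $r\ge\theta^{-2}$, and put $\ell(y)=\theta\max(|y|,r)$.
Let $\cQ(\theta,r)$ be the family of maximal dyadic cubes $Q\subset\Z^d$ whose side is at most
$\theta\ell(y)$ for all $y\in Q$. It is a partition of $\Z^d$. Since $\ell$ is $\theta$-Lipschitz,
maximality implies that
\begin{equation}\label{side}
\theta\ell(y)/3\le|Q|^{1/d}\le\theta\ell(y)\quad\mbox{for }y\in Q\in\cQ(\theta,r).
\end{equation}

\begin{lemma}\label{lem:spread}
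There is $C_0\ge1$ such that the following holds for every function $\sigma\ge0$.
\begin{itemize}
\item[\rm(a)] For every $x$ there is $v\ge0$ with $v(x)=0$ and $\sigma+\Delta v\le C_0M_\infty\sigma(x)$.
\end{itemize}
Suppose further that $\sigma(Q)\le\gamma|Q|$ for all $Q\in\cQ(\theta,r)$.
\begin{itemize}
\item[\rm(b)] There is $v\ge0$ with $v(0)=\sum_y\sigma(y)w_{\theta r}(y)$ and
$\sigma+\Delta v\le(1+C_0\theta)\gamma$.
\item[\rm(c)] For every $x$ there is $v\ge0$ with $v(x)=0$ such that $\sigma+\Delta v$ is at most
$C_0M_{20\ell(x)}\sigma(x)$ on $B(x,10\ell(x))$, and at most $(1+C_0\theta)\gamma$ elsewhere.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof $C$ depends on $d$ only. Put $w_0=0$ and $p_0=\delta_0$. For suitable radii $h(y)$ we take
$v(z)=\sum_y\sigma(y)w_{h(y)}(z-y)$. The sum will be finite for each $z$, and
\begin{equation}\label{density}
(\sigma+\Delta v)(z)=\sum_y\sigma(y)p_{h(y)}(z-y).
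\end{equation}

For (a), let $h(y)=|y-x|/4$ if $|y-x|>4c_0$, and $h(y)=0$ otherwise. The terms of $v$ and of \eqref{density}
that correspond to $y$ are supported in $B(y,|y-x|/2)$, and $v(x)=0$. So a site $y$ contributes to
\eqref{density} only if
\begin{equation}\label{annulus}
2|z-x|/3\le|y-x|\le2|z-x|,
\end{equation}
and then $p_{h(y)}\le C(1+|z-x|)^{-d}$. Thus \eqref{density} is at most $CM_{2|z-x|}\sigma(x)$.

For (b), let $h=\ell$. Only sites with $|y|\le r$ contribute to $v(0)$, which gives its stated value.
Fix $z$, and note that $\theta\ell(z)\ge1$. A site $y$ contributes to \eqref{density} only if
$|y-z|\le\ell(y)+c_0$. This implies
$$
|y-z|\le(1+C\theta)\ell(z),\qquad p_{\ell(y)}\le(1+C\theta)/\omega_d\ell(z)^d.
$$
By \eqref{side}, the cubes that contain such sites have total volume at most
$(1+C\theta)\omega_d\ell(z)^d$. Hence \eqref{density} is at most $(1+C\theta)\gamma$.

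For (c), let $h$ be the minimum of the two previous choices. Then $v(x)=0$, and \eqref{annulus} still holds.
If $|z-x|>10\ell(x)$, then every contributing $y$ has $|y-x|\ge5\ell(x)$. So $h(y)=\ell(y)$,
and the estimate from (b) applies. If $|z-x|\le10\ell(x)$, then every contributing $y$ has
$|y-x|\le20\ell(x)$. So $\ell(y)\ge\ell(x)/2\ge|y-x|/40$, and the estimate from (a) applies
with a larger constant.
\end{proof}

\section{Truncated sums and dense boxes}
\label{sec:prob}

The following bound is of the type introduced by Fuk and Nagaev \cite{FN}.
It does not require any moment beyond the first.

\begin{lemma}\label{lem:small}
Let $F$ be intermediate regularly varying, and let $\varepsilon,K>0$. There are $\delta_*\in(0,1)$ and $C$
with the following property. If $I\subset\Z^d$ is finite, $b(y)>0$, $0\le k(y)\le K/b(y)$ for $y\in I$,
and $\sum_{y\in I}k(y)\le K$, then, for all $\delta\le\delta_*$,
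$$
\P\Bigl\{\sum_{y\in I}k(y)\bigl(\sigma(y)\I\{\sigma(y)\le\delta b(y)\}-\mu\bigr)>\varepsilon\Bigr\}
\le C\Bigl(\sum_{y\in I}\oF(b(y))\Bigr)^2.
$$
\end{lemma}

\begin{proof}
Let $T=\sum_{y\in I}\oF(b(y))$. We may assume that $T\le1$ and $\varepsilon\le K$. With $\beta$ from \eqref{dom},
take $\delta_*=\varepsilon/2\beta K$. The variables $X_y=k(y)\sigma(y)\I\{\sigma(y)\le\delta b(y)\}$ are independent,
lie in $[0,h]$ with $h=\varepsilon/2\beta$, and have means at most $k(y)\mu$.

By Markov's inequality and \eqref{dom}, for $0<s\le K$,
$$
\sum_y\P\{X_y>s\}\le\min(\mu K/s,\ Cs^{-\beta}T).
$$
Multiply by $2s$ and integrate, splitting the integral at $s=T^{1/\beta}$.
This gives $V:=\sum_y\E X_y^2\le CT^{1/\beta}$. By Bennett's inequality \cite{B},
$$
\P\Bigl\{\sum_y(X_y-\E X_y)>\varepsilon\Bigr\}\le(eV/\varepsilon h)^{\varepsilon/h}\le CT^2.\qedhere
$$
\end{proof}

The last lemma concerns the sets $\cO_\rho$ from \eqref{def.O}. The recursion in its proof
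is the one that Gou\'er\'e \cite{G} used in continuum percolation. Diameters here refer to the sup-norm.

\begin{lemma}\label{lem:perc}
For every $\kappa>0$ there is $\mu_0=\mu_0(d,\kappa)>0$ such that the following holds for $\mu\le\mu_0$.
Let $D$ be the diameter of the component of the origin in $\cO_\infty$, with $D=0$ if $0\notin\cO_\infty$.
\begin{itemize}
\item[\rm(a)] We have $D<\infty$ a.s., and $\E D^{dp}<\infty$ if $\E\sigma_0^{1+p}<\infty$.
\item[\rm(b)] Let $F$ be intermediate regularly varying, and let $K$ be fixed. Then, for $\rho\ge1$,
we have $\P\{D>\rho\}\le C\E\{\sigma_0;\sigma_0>\rho^d\}$. Moreover, the probability that
$\cO_\rho\cap\Lambda_{K\rho}$ has a connected subset of diameter at least $20\rho$ is at most
$C(\rho^d\oF(\rho^d))^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (b) for $\mu\le2\mu_0$. Then (a) follows by applying (b) to the majorant \eqref{maj}
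with $\beta>\max(2,1+p)$.

For $\rho\ge1$, let $\pi(\rho)$ be the probability that a path in $\cO_\rho$ joins $\Lambda_\rho$ to
the complement of $\Lambda_{3\rho}$. This event depends only on the masses in $\Lambda_{5\rho}$.
A connected subset of $\cO_\rho\cap\Lambda_{K\rho}$ of diameter at least $20\rho$ produces two translates
of this event. Their centres can be chosen in $\lceil\rho\rceil\Z^d\cap\Lambda_{(K+1)\rho}$ at distance
at least $18\rho$ from each other, so the two translates are independent. Thus the probability that such a subset exists is at most
\begin{equation}\label{square}
C(d,K)\pi^2(\rho).
\end{equation}

Let $q(\rho)=\P\{\sigma(\Lambda_{41\rho})>\kappa\rho^d\}$. Outside the event in this definition,
$\cO_{10\rho}$ and $\cO_\rho$ coincide on $\Lambda_{31\rho}$. Hence, with $C_1=C(d,31)$,
\begin{align}
\pi(10\rho)&\le C_1\pi^2(\rho)+q(\rho),\label{rec}\\
\P\{D>6\rho\}&\le\pi(\rho)+\sum_{j\ge0}q(10^j\rho).\label{D}
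\end{align}

By Markov's inequality, we can choose $\mu_0=\mu_0(d,\kappa)$ so small that $q\le1/4C_1$ on $[1,\infty)$
and $\pi\le1/2C_1$ on $[1,10]$. We also require that $\kappa\rho^d\ge2\mu|\Lambda_{41\rho}|$ for all $\rho\ge1$.
Then \eqref{rec} gives $\pi\le1/2C_1$ on $[1,\infty)$.

Put $\tau(\rho)=\rho^d\oF(\rho^d)$, so that $\tau\le\mu$ and $\tau(\rho)\to0$.
Apply Lemma \ref{lem:small} with $I=\Lambda_{41\rho}$, $b(y)=|I|$, $k(y)=1/|I|$ and $\varepsilon=\mu$.
Together with \eqref{dom}, it gives
$$
q(\rho)\le|I|\,\oF(\delta_*|I|)+C(|I|\,\oF(|I|))^2\le C\tau(\rho).
$$
Letting $\rho\to\infty$ in \eqref{rec} and using $\pi\le1/2C_1$, we see that $\pi(\rho)\to0$.
Since $\tau(\rho)\le C\tau(10\rho)$, it then follows from \eqref{rec} that, for large $\rho$,
$$
\frac{\pi(10\rho)}{\tau(10\rho)}\le\frac12\,\frac{\pi(\rho)}{\tau(\rho)}+C.
$$
So $\pi\le C\tau$, and \eqref{square} gives the second assertion of (b). Finally, by \eqref{dom},
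$$
\sum_{j\ge0}\tau(10^j\rho)\le C\int_{(6\rho)^d}^\infty\oF(s)\,ds\le C\E\{\sigma_0;\sigma_0>(6\rho)^d\}.
$$
Substituting this into \eqref{D} gives the first assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} G. Bennett. Probability inequalities for the sum of independent random variables.
{\it J. Amer. Statist. Assoc.} 57 (1962), 33--45.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. {\it Regular Variation}.
Cambridge University Press, 1987.

\bibitem{BP} A. Bou-Rabee and C. Panagiotis. Quantitative explosion and percolation of the divisible sandpile.
arXiv:2609.02829.

\bibitem{BPS} A. Bou-Rabee, Y. Peres and E. Sava-Huss. Divisible sandpiles via random walks in random scenery.
arXiv:2604.13968.

\bibitem{C} D. B. H. Cline. Intermediate regular and $\Pi$ variation.
{\it Proc. London Math. Soc.} 68 (1994), 594--616.

\bibitem{CGGK} J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten. Greedy lattice animals I: upper bounds.
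{\it Ann. Appl. Probab.} 3 (1993), 1151--1169.

\bibitem{DP} D. A. D\'\i az Pach\'on. Percolation for the stable marriage of Poisson and Lebesgue with random appetites.
arXiv:0909.5325.

\bibitem{FLP} A. Fey, L. Levine and Y. Peres. Growth rates and explosions in sandpiles.
{\it J. Stat. Phys.} 138 (2010), 143--159.

\bibitem{FMR} A. Fey, R. Meester and F. Redig. Stabilizability and percolation in the infinite volume sandpile model.
{\it Ann. Probab.} 37 (2009), 654--675.

\bibitem{FK} S. Foss and D. Korshunov. On extremes of a random walk with positive drift over an intermediate
regularly varying time interval. arXiv preprint, July 2026.

\bibitem{FPV} M. V. Freire, S. Popov and M. Vachkovskaia. Percolation for the stable marriage of Poisson and Lebesgue.
{\it Stochastic Process. Appl.} 117 (2007), 514--525.

\bibitem{FN} D. Kh. Fuk and S. V. Nagaev. Probability inequalities for sums of independent random variables.
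{\it Theory Probab. Appl.} 16 (1971), 643--660.

\bibitem{G} J.-B. Gou\'er\'e. Subcritical regimes in some models of continuum percolation.
{\it Ann. Appl. Probab.} 19 (2009), 1292--1318.

\bibitem{HHP} C. Hoffman, A. E. Holroyd and Y. Peres. A stable marriage of Poisson and Lebesgue.
{\it Ann. Probab.} 34 (2006), 1241--1272.

\bibitem{KW} J. Kiefer and J. Wolfowitz. On the characteristics of the general queueing process,
with applications to random walk. {\it Ann. Math. Statist.} 27 (1956), 147--161.

\bibitem{LL} G. F. Lawler and V. Limic. {\it Random Walk: A Modern Introduction}.
Cambridge University Press, 2010.

\bibitem{LMPU} L. Levine, M. Murugan, Y. Peres and B. E. Ugurcan. The divisible sandpile at critical density.
{\it Ann. Henri Poincar\'e} 17 (2016), 1677--1711.

\bibitem{LP} L. Levine and Y. Peres. Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile.
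{\it Potential Anal.} 30 (2009), 1--27.

\bibitem{PS} C. Panagiotis and A. Stauffer. Uniqueness of the infinite cluster for monotone percolation models
without insertion tolerance. arXiv:2603.29420.

\bibitem{V} N. Veraverbeke. Asymptotic behaviour of Wiener--Hopf factors of a random walk.
{\it Stochastic Process. Appl.} 5 (1977), 27--37.

\bibitem{Z} A. P. Zwart. Tail asymptotics for the busy period in the GI/G/1 queue.
{\it Math. Oper. Res.} 26 (2001), 485--493.

\end{thebibliography}

\end{document}
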